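\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\W}{\mathbf W}
\newcommand{\B}{\mathbf B}
\newcommand{\bfR}{\mathbf R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\vep}{\varepsilon}
\newcommand{\dr}{d_{\rm row}}
\newcommand{\dc}{d_{\rm col}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\MP}{Mar\v cenko--Pastur }

\begin{document}
\title[A Bai--Yin theorem without moments]{A Bai--Yin theorem without moments for doubly standardized sample correlation matrices}
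\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a $p\times n$ data matrix with iid symmetric entries, where $p/n\to\gamma\in(0,1]$, and rescale its rows and columns so that all rows have length one and all columns have equal length. We show that, for regularly varying entries with any index $\alpha\in(0,2]$, the spectrum of the resulting sample correlation matrix converges almost surely to the interval
$[(\sqrt{1-\gamma}-\sqrt\gamma)_+^2,(1+\sqrt\gamma)^2]$.
Thus the largest eigenvalue has the same limit as for Gaussian data, even if the entries have no mean. This happens although, for $\alpha<2$, the limiting spectral distribution is not the \MP law. The smallest eigenvalue has a new limit, which does not depend on $\alpha$ and is positive if and only if $\gamma<1/2$. The absence of outliers is proved for all symmetric laws in the Feller class without an atom at zero.

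The proofs combine a stability estimate for the scaling factors with sharp bounds for the singular values of randomly signed matrices whose entries need not be small.
\end{abstract}
\keywords{Sample correlation matrix, infinite variance, largest eigenvalue, smallest eigenvalue, self-normalization, matrix scaling, regular variation, non-backtracking paths}
\subjclass{Primary 60B20; Secondary 60F15, 60G70, 62H25}
\maketitle

\section{Introduction and notation}

In principal component analysis one compares the eigenvalues of a sample covariance or correlation matrix with the values that pure noise would produce. For light-tailed data of high dimension these reference values depend only on the ratio of dimension and sample size. Data from finance, insurance and genetics often have heavy tails of unknown index. One would like to have a normalization, computed from the data, which makes the reference values insensitive to the tails.

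We work with the data matrix $\X=(X_{it})_{i\le p,\,t\le n}$, taken from an iid field $(X_{it})_{i,t\ge1}$ with generic element $X$. The dimension $p=p_n$ satisfies
\begin{equation}\label{G}
p\le n\qquad\text{and}\qquad p/n\to\gamma\in(0,1]\,.\tag{$G_\gamma$}
\end{equation}
The {\em sample correlation matrix} is $\bfR=\Y\Y'$, where $Y_{it}=X_{it}/(\sum_{s}X_{is}^2)^{1/2}$. Its eigenvalues are $\mu_{(1)}\ge\cdots\ge\mu_{(p)}$. We write $F_{\mathbf M}$ for the empirical spectral distribution of a symmetric matrix $\mathbf M$. The \MP law has support $[(1-\sqrt\gamma)^2,(1+\sqrt\gamma)^2]$ and moments
\begin{equation}\label{eq:mp}
\beta_k(\gamma)=\sum_{j=1}^k\frac1j\binom k{j-1}\binom{k-1}{j-1}\gamma^{j-1}\,,\qquad k\ge1\,.
\end{equation}

\subsection{The case $\E[X^4]<\infty$}
If $X$ is centered with unit variance, the extreme eigenvalues of $n^{-1}\X\X'$ converge a.s.\ to $(1\pm\sqrt\gamma)^2$. This is the Bai--Yin theorem \cite{YBK,BY}. The limits of $\mu_{(1)}$ and $\mu_{(p)}$ are the same \cite{Jiang,XZ}.

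\subsection{The case $\E[X^4]=\infty$}
Now the largest eigenvalue of $n^{-1}\X\X'$ is a.s.\ unbounded \cite{BSY}. For regularly varying entries with index $\alpha<4$ it is determined by the largest entry \cite{ABP}. The matrix $\bfR$ is more stable. Its spectral distribution converges to the \MP law whenever $X$ is centered and attracted to the normal law \cite{BZ}. Heiny and Mikosch \cite{HM} proved the Bai--Yin limits for $\bfR$ under a condition on mixed moments of the $Y_{it}$. They conjectured that for symmetric $X$ the optimal condition is $n\E[Y_{11}^4]\to0$, which would cover the domain of attraction of the normal law.

Recent work shows that row normalization does not achieve this. Let $\gamma<1$. Li, Lin, Liu, Xie and Zhao \cite{LLLXZ} proved that $\mu_{(1)}\to(1+\sqrt\gamma)^2$ in probability if $x^3\P(|X|>x)\to0$. For tail index $\alpha\in(2+\frac2{k+1},2+\frac2k)$, $k\ge2$, they found the limit $k(1+\frac{\gamma}{k-1})$ instead, and for some laws with finite variance $\mu_{(1)}\to\infty$. For $2<\alpha<3$ one also has $\mu_{(p)}\to0$; see \cite{LPZZ,LLLXZ}. The outliers are caused by columns which contain large entries of several rows. For $\alpha<2$ even the limiting spectral distribution changes \cite{HY}.

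\subsection{Standardizing rows and columns}
The mechanism just described suggests that the columns should be normalized as well. Assume that $\X$ has no zero entry. By Sinkhorn's theorem \cite{Sink} there are positive diagonal matrices $\mathbf D_1,\mathbf D_2$ such that $\Z=\mathbf D_1\X\mathbf D_2$ satisfies
\begin{equation}\label{eq:Z}
\sum_{t=1}^nZ_{it}^2=1\quad\text{for all }i\,,\qquad \sum_{i=1}^pZ_{it}^2=\frac pn\quad\text{for all }t\,.
\end{equation}
They are unique up to moving a scalar from one to the other, and $\Z$ is the limit obtained by normalizing rows and columns in turn. We call
\[
\Q=\Z\Z'
\]
the {\em doubly standardized sample correlation matrix} and denote its eigenvalues by $\nu_{(1)}\ge\cdots\ge\nu_{(p)}$. It is the sample correlation matrix of the reweighted observations $\X\mathbf D_2$. Its definition involves no truncation and no tuning parameter.

Double standardization, combined with centering, is used for microarray data \cite{Efron,OR}. Scalings which equalize noise variances are the basis of the rank estimators in \cite{LZK,LSPLK}, and fluctuations of scaled random matrices are studied in \cite{DLP}. These spectral results concern entries with finite variance. For $\alpha<2$ the problem is of a different kind. There is no variance profile to equalize, many entries of $\Z$ are of order one, and each entry depends on the whole matrix $\X$.

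\subsection{About this paper}
Our main result, Theorem~\ref{thm:main}, determines the limit of the whole spectrum of $\Q$ for symmetric regularly varying entries with any index $\alpha\in(0,2]$. The limit does not depend on $\alpha$, and its right endpoint is $(1+\sqrt\gamma)^2$. At the upper edge, self-normalization in both directions therefore has the robustness hoped for in \cite{HM}, and keeps it far beyond the domain of attraction of the normal law. At the lower edge a new constant appears. Theorem~\ref{thm:lsd} shows that for $\alpha<2$ these limits cannot be explained by convergence to the \MP law.

Section~\ref{sec:2} contains the assumptions and Section~\ref{sec:3} the results. In Section~\ref{sec:4} we develop two tools. The first says that deleting $m$ rows or columns changes the scaling factors appreciably at only $O(m)$ places of a large core. The second bounds the singular values of a matrix with given moduli and random signs. General bounds of this kind \cite{BvH} contain the largest entry times $\sqrt{\log n}$, a term which diverges in our setting. Theorems~\ref{thm:main} and~\ref{thm:lsd} are proved in Sections~\ref{sec:5} and~\ref{sec:6}. The Appendix contains a lemma on graphs.

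Several ideas are borrowed. Counting non-backtracking paths in the absence of short bicycles follows Bordenave's proof of Friedman's theorem \cite{Bor} and, most closely, Mohanty, O'Donnell and Paredes \cite{MOP}, who treat random signings of unweighted regular graphs. Weighted Ihara--Bass formulas appear in \cite{WF}, and with Green functions of trees as weights in \cite{Ana}. They were applied to sparse random matrices in \cite{BBK,DZ}. Local limits of heavy-tailed matrices were used in \cite{BCC}. The extraction of an expander and Cheeger's inequality in Section~\ref{sec:41} are standard devices.

\section{Assumptions}\label{sec:2}
Throughout we assume \eqref{G}, that $X$ is symmetric, and that $\P(X=0)=0$. The signs of the $X_{it}$ are then iid uniform and independent of the moduli.

\subsection{Domains of attraction}
Put
\[
\mathcal R(x)=\frac{x^2\,\P(|X|>x)}{\E[X^2\1_{\{|X|\le x\}}]}\,.
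\]
The law of $X$ is in the domain of attraction of the normal law if and only if $\mathcal R(x)\to0$ as $x\to\infty$. We call $X$ {\em regularly varying with index $\alpha$} if $x^\alpha\P(|X|>x)$ is slowly varying. For $\alpha\in(0,2]$, Karamata's theorem then gives $\mathcal R(x)\to(2-\alpha)/\alpha$. For symmetric laws, regular variation with index $\alpha\in(0,2)$ characterizes attraction to an $\alpha$-stable law.

\subsection{Condition (F)}
Our bounds on the spectrum only need Feller's condition \cite{Feller},
\begin{equation}\label{F}
\limsup_{x\to\infty}\mathcal R(x)<\infty\,.\tag{F}
\end{equation}
It holds in the domain of attraction of every stable law. In particular, it holds for Student, symmetrized Pareto and symmetric stable laws with arbitrary parameters.

We use \eqref{F} through the concave function $\phi(s)=\E[1\wedge sX^2]$. Its left derivative satisfies $\phi(s)=s\phi'(s)\,(1+\mathcal R(s^{-1/2}))$. Hence there is $\beta\in(0,1]$ with $\beta\phi(s)\le s\phi'(s)\le\phi(s)$ for small $s$. Define $s_n$ by $\phi(s_n)=1/n$. By concavity, $s_n=O(1/n)$. Set
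\[
A_{it}=s_nX_{it}^2\,,\qquad A=s_nX^2\,,\qquad \Phi(\lambda)=n\,\E[1\wedge\lambda A]\,.
\]
Integrating $\phi'/\phi$, we obtain for large $n$
\begin{equation}\label{eq:Phi}
\lambda^\beta\le\Phi(\lambda)\le\lambda\quad(1\le\lambda\le\sqrt n)\,,\qquad\quad \Phi(\lambda)\le\lambda^\beta\quad(0<\lambda\le1)\,.
\end{equation}
We write
\[
W_{it}=Z_{it}^2=u_iA_{it}v_t\,.
\]
The {\em scaling factors} $u_i,v_t$ are made unique by requiring that the lower median of the $u_i$ is one.

\section{Main results}\label{sec:3}
We begin with the bulk of the spectrum.

\begin{theorem}[Limiting spectral distribution]\label{thm:lsd}
Assume \eqref{F}.
\begin{enumerate}
\item $F_\Q$ converges weakly a.s.\ to the \MP law if and only if $X$ is in the domain of attraction of the normal law.
\item If $X$ is regularly varying with index $\alpha\in(0,2)$, then $F_\Q$ converges weakly a.s.\ to a non-random law which depends only on $\alpha$ and $\gamma$. Its second moment is strictly smaller than $\beta_2(\gamma)=1+\gamma$.
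\end{enumerate}
\end{theorem}

Thus double standardization does not remove the effect of infinite variance on the bulk. The extreme eigenvalues nevertheless have limits which do not involve $\alpha$. Let
\[
a_\gamma=\big(\sqrt{1-\gamma}-\sqrt\gamma\big)_+^2=
\begin{cases}1-2\sqrt{\gamma(1-\gamma)}\,,&\gamma<1/2\,,\\ 0\,,&\gamma\ge1/2\,,\end{cases}
\qquad\quad b_\gamma=(1+\sqrt\gamma)^2\,.
\]

\begin{theorem}[Limit of the spectrum and of the extreme eigenvalues]\label{thm:main}\
\begin{enumerate}
\item If \eqref{F} holds, then
\[
a_\gamma\le\liminf_{n\to\infty}\nu_{(p)}\le\limsup_{n\to\infty}\nu_{(1)}\le b_\gamma\qquad\text{a.s.}
\]
\item If $X$ is regularly varying with index $\alpha\in(0,2]$, then the set $\{\nu_{(1)},\ldots,\nu_{(p)}\}$ converges a.s.\ to $[a_\gamma,b_\gamma]$ in the Hausdorff metric. In particular,
\[
\nu_{(1)}\to(1+\sqrt\gamma)^2\qquad\text{and}\qquad\nu_{(p)}\to\big(\sqrt{1-\gamma}-\sqrt\gamma\big)_+^2\qquad\text{a.s.}
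\]
\end{enumerate}
\end{theorem}

Convergence to the \MP law implies $\liminf\nu_{(1)}\ge b_\gamma$. The two theorems therefore have the following consequence.

\begin{corollary}\label{cor}
If $X$ is in the domain of attraction of any stable law, normal or not, then $\nu_{(1)}\to(1+\sqrt\gamma)^2$ a.s.
\end{corollary}

\begin{remark}
For $\gamma<1$ we have $a_\gamma<(1-\sqrt\gamma)^2$. In the setting of Theorem~\ref{thm:main}(2), the condition number of $\Q$ stays bounded if and only if $\gamma<1/2$. One needs more than two observations per variable, where light tails require more than one. The eigenvalues constructed in the proof come from rare local configurations, and we claim no rate of convergence.
\end{remark}

\begin{remark}
The matrix $\Z$ does not change if $X_{it}$ is replaced by $\sigma_i\tau_tX_{it}$ with positive $\sigma_i,\tau_t$. All results about $\Q$ therefore hold for variables with different scales and for an arbitrary common volatility process $(\tau_t)$, which may depend on $\X$. The case $p>n$ follows by transposition.

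Symmetry is essential in our proofs. If $X$ is continuous and regularly varying but not symmetric, the results apply to the differences $X_{i,2t}-X_{i,2t-1}$, at the price of halving the sample size. This also removes unknown location parameters.
\end{remark}

\subsection{A remark on the ordinary sample correlation matrix}
Our method also shows, without any condition on the tails, that large eigenvalues of $\bfR$ can only come from long columns of $\Y$.

\begin{proposition}\label{prop:R}
For every symmetric law without an atom at zero and all $c,\vep>0$, with probability tending to one,
\[
\#\big\{i:\mu_{(i)}>(1+\sqrt c)^2+\vep\big\}\le\#\Big\{t:\sum_{i=1}^pY_{it}^2>c\Big\}\,.
\]
\end{proposition}

\section{Technical results}\label{sec:4}
We regard rows and columns as the vertices of a complete bipartite graph, and entries as weights on its edges. The letter $i$ denotes a row, $t$ a column, and $x,y,z$ denote vertices of either type. We write $W(S,S')$ for the total weight of the edges between two sets of vertices.

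An event holds {\em with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-D})$ for every $D$. It then holds a.s.\ for all large $n$. We always take $n$ large, and constants $C$ may change from line to line. For a sum $S$ of independent $[0,1]$-valued variables we use Chernoff's bounds
\begin{equation}\label{eq:ch}
\P(S\le\E[S]/2)\le e^{-\E[S]/8}\,,\qquad\P(S\ge x)\le2^{-x}\quad\text{for }x\ge6\,\E[S]\,.
\end{equation}

\subsection{The scaling factors}\label{sec:41}
In this subsection we assume \eqref{F}. A {\em minor} is a matrix obtained from $(A_{it})$ by deleting $m$ vertices, where $0\le m\le\sqrt n$. It has its own scaling $W^0_{it}=u^0_iA_{it}v^0_t$, with row sums one and equal column sums, normalized by the median as before. Its column sums lie in $[\gamma/2,2]$.

\begin{lemma}\label{lem:core}
For $0<\theta\le\gamma/10$ there is $K=K(\theta)\ge1$ such that the following event $\mathcal G_\theta$ holds w.o.p. Every minor has a set $\cC$ of vertices for which
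\begin{enumerate}
\item at most $\theta n$ vertices of the minor lie outside $\cC$;
\item the factors $u_i^0,v_t^0$ of the vertices in $\cC$ lie in $[1/K,K]$;
\item $W^0(S,\cC\setminus S)\ge|S|/K$ for all $S\subset\cC$ with $|S|\le|\cC|/2$.
\end{enumerate}
\end{lemma}

If a minor has such sets, we call the first one in a fixed ordering its {\em core}. The core is a function of the minor alone.

\begin{proof}
Let $\theta'>0$ be small in terms of $\theta$ and $\gamma$. We use \eqref{eq:Phi}, \eqref{eq:ch} and a union bound over at most $4^n$ rectangles $I\times T$. They give a constant $\lambda\ge1$ such that w.o.p.
\begin{equation}\label{eq:rect}
\sum_{(i,t)\in I\times T}1\wedge\lambda A_{it}>2n\quad\text{whenever }|I||T|\ge\theta'n^2\,,\qquad\quad\sum_{i,t}1\wedge\frac{A_{it}}\lambda<\theta'n\,.
\end{equation}
Assume \eqref{eq:rect} and fix a minor. Put $k=\lfloor\theta n/5\rfloor$ and $k'=\lfloor\gamma k/8\rfloor$. Let $u^+,v^+$ be the $k'$-th largest and $u^-,v^-$ the $k$-th smallest row and column factors. The total mass of $W^0$ is at most $n$, so the first part of \eqref{eq:rect} gives $u^+v^+\le\lambda$.

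The $k$ rows with the smallest factors have mass $k$. At most $2k'\le k/2$ of it lies in the $k'$ columns with the largest factors. Hence $\sum_{i,t}1\wedge u^-v^+A_{it}\ge k/2$, and the second part of \eqref{eq:rect} gives $u^-v^+\ge1/\lambda$. Exchanging rows and columns, we get $u^+v^-\ge1/\lambda$. Since $u^-\le1\le u^+$, all four numbers lie in $[\lambda^{-3},\lambda^3]$. The set $V$ of vertices with factors in this interval thus misses at most $4k$ vertices of the minor.

Put $\tilde A_{it}=1\wedge\lambda A_{it}$. Call $S\subset V$ {\em bad} if $|S|\le\frac34|V|$ and $\tilde A(S,V\setminus S)\le|S|$. Suppose that $k\le|S|\le\frac34|V|$, and consider the fractions of the rows and of the columns of $V$ which belong to $S$. The larger one is at least $k/(2n)$ and the smaller one is at most $3/4$. The edges between $S$ and $V\setminus S$ then contain a rectangle with at least $kp/32$ entries, so $S$ is not bad by \eqref{eq:rect}. Hence bad sets have fewer than $k$ elements.

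Let $S_0$ be a bad set of maximal cardinality, possibly empty, and put $\cC=V\setminus S_0$. A nonempty $S\subset\cC$ with $|S|\le|\cC|/2$ satisfies $\tilde A(S,\cC\setminus S)>|S|$, since otherwise $S\cup S_0$ would be bad. On $V$ we have $W^0\ge\lambda^{-7}\tilde A$. We may therefore take $K=\lambda^7$.
\end{proof}

To compare the full matrix with a minor, put $h_i=\log(u_i/u_i^0)$ and $h_t=\log(v_t^0/v_t)$.

\begin{lemma}[Stability]\label{lem:stab}
There is $C=C(\theta)$ such that on $\mathcal G_\theta$ the following holds for every minor with $m$ deleted vertices. If $\bar h$ is a median of $h$ on the core $\cC$, then $|\bar h|\le C$ and
\[
\#\{x\in\cC:|h_x-\bar h|\ge\eta\}\le Cm/\eta^2\,,\qquad0<\eta\le1\,.
\]
\end{lemma}

\begin{proof}
On the minor, $W_{it}=W_{it}^0e^{h_i-h_t}$. Let $f_x$ be the point of $[-1,1]$ nearest to $h_x-\bar h$. Then $(f_i-f_t)(h_i-h_t)\ge0$ and $|f_i-f_t|\le2\wedge|h_i-h_t|$. Since $|e^s-1|\ge(2\wedge|s|)/3$, we have, with sums over the minor,
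\[
\mathcal E:=\sum_{i,t}W^0_{it}(f_i-f_t)^2\le3\sum_{i,t}(W_{it}-W^0_{it})(f_i-f_t)\,.
\]
As $|f|\le1$, the last sum is bounded by the total absolute difference between the row and column sums of $W$ and of $W^0$ on the minor. The edges to deleted vertices account for at most $m$. If the minor has size $p'\times n'$, the change of the prescribed column sums accounts for $n'|p/n-p'/n'|\le m$. Thus $\mathcal E\le6m$.

Let $g$ be the positive or the negative part of $f$ on $\cC$. Its support has at most $|\cC|/2$ elements. We apply Lemma~\ref{lem:core}(3) to the level sets of $g^2$ and then use the Cauchy--Schwarz inequality:
\[
\frac1K\sum_{x\in\cC}g_x^2\le\sum_{i,t\in\cC}W^0_{it}\,|g_i^2-g_t^2|\le\mathcal E^{1/2}\Big(4\sum_{x\in\cC}g_x^2\Big)^{1/2}.
\]
Hence $\sum_{\cC}f_x^2\le48K^2m$, which proves the counting bound. In particular, some row with $|h_i-\bar h|<1$ lies both in $\cC$ and in the core of the full matrix. This gives $|\bar h|\le1+2\log K$.
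\end{proof}

\begin{lemma}\label{lem:tail}
Put $\Lambda=\Lambda_n=(\log n)^{3/\beta}$.
\begin{enumerate}
\item W.o.p.\ all factors $u_i,v_t$ are at most $\Lambda$.
\item There is a constant $C_0\ge1$, depending only on $\gamma$ and the law of $X$, with the following property. Let $n^{1/4}\le N\le\sqrt n$, and let $T$ be a set of at most $N$ columns which is a function of the rows $i\le p/2$. Then $\sum_{t\in T}v_t^2\le C_0N$ w.o.p.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\theta=\gamma/10$ and $1\le\lambda\le\Lambda$. Delete a fixed set $T'$ of $m\le\sqrt n$ columns. If the minor has a core, let $I$ be the set of its core rows with $i>p/2$. Then $|I|\ge\gamma n/4$. Consider
\[
S=\sum_{i\in I}1\wedge\Big(\lambda\sum_{t\in T'}A_{it}\Big)\,.
\]
Given the minor and the rows $i\le p/2$, the summands are independent. Each has mean at least $1-(1-\Phi(\lambda)/n)^m\ge m\lambda^\beta/(2n)$. By \eqref{eq:ch}, $S\ge\gamma m\lambda^\beta/16$ except with conditional probability at most $\exp(-\gamma m\lambda^\beta/64)$.

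On $\mathcal G_\theta$, Lemma~\ref{lem:stab} gives a constant $C_1$ such that $u_i\ge1/C_1$ for all but $C_1m$ rows of $I$. If $v_t>C_1\lambda$ for all $t\in T'$, it follows that $m\ge\sum_{t\in T'}\sum_iW_{it}\ge S-C_1m$. For $\lambda$ larger than a constant we conclude that
\begin{equation}\label{eq:tail}
\P\Big(\mathcal G_\theta,\ \min_{t\in T'}v_t>C_1\lambda\ \Big|\ \text{rows }i\le p/2\Big)\le\exp(-\gamma m\lambda^\beta/64)\,.
\end{equation}
The choice $m=1$, $\lambda=(\log n)^{2/\beta}$ proves (1) for the columns. For the rows we argue in the same way, deleting one row and summing over the core columns.

For (2), take $\lambda=2^j\le\Lambda$ and $m=\lceil8^{-j}N\rceil\ge n^{1/5}$. The set $T$ has at most $(e8^j)^m$ subsets of size $m$. For $j$ larger than a constant $j_0$, \eqref{eq:tail} shows that on $\mathcal G_\theta$, except with probability $e^{-m}$, at most $8^{-j}N$ columns of $T$ have $v_t>C_12^j$. Together with (1) this gives w.o.p.\ $\sum_Tv_t^2\le C_1^2N(4^{j_0}+\sum_{j\ge j_0}4^{j+1}8^{-j})$.
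\end{proof}

\subsection{Matrices with random signs}
A {\em bicycle} is a connected graph with minimal degree at least two and with one more edge than vertices. It is {\em short} if it has at most $r=r_n=\lfloor\sqrt{\log n}\rfloor$ edges. For a nonnegative $p\times n$ matrix $\W$ we consider the condition
\begin{equation}\label{S}
\sum_{F\text{ short bicycle}}\ \prod_{e\in F}W_e\le n^{-1/2}\,,\tag{S}
\end{equation}
where $F$ runs through subgraphs of the complete bipartite graph.

\begin{proposition}\label{prop:sign}
Fix $c,\vep>0$. Let $\W$ be a deterministic nonnegative $p\times n$ matrix which satisfies \eqref{S}, with row sums at most $1$ and column sums at most $c$. Let $\Z=(\xi_{it}\sqrt{W_{it}})$ with iid uniform signs $\xi_{it}$. The following statements hold w.o.p., uniformly in $\W$.
\begin{enumerate}
\item All eigenvalues of $\Z\Z'$ are at most $(1+\sqrt c)^2+\vep$.
\item Fix $\rho\in(c,1]$, and assume that each row sum of $\W$ remains at least $\rho$ when any one entry is removed. Then all eigenvalues of $\Z\Z'$ are at least $(\sqrt\rho-\sqrt c)^2-\vep$.
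\end{enumerate}
\end{proposition}

\begin{proof}
{\em Step 1: Weights on directed edges.} Let $d_y=\dr$ for rows and $d_y=\dc$ for columns. We look for numbers $g_{xy}$, indexed by the directed edges, such that
\begin{equation}\label{eq:g}
g_{xy}=\Big(d_y-\sum_{z\ne x}W_{yz}g_{yz}\Big)^{-1}.
\end{equation}
In the two cases we choose a parameter $\zeta$, the numbers $d_y$ and ranges for $g$ as follows.
\[
\begin{array}{c|c|c|c|c|c}
&\zeta&\dr&\dc&g_{it}&g_{ti}\\ \hline
(1)&0<\zeta<c^{-1/2}&1+1/\zeta&1+c\zeta&[1/\dc,\,1]&[1/\dr,\,\zeta]\\
(2)&1/\rho<\zeta<(c\rho)^{-1/2}&\rho-1/\zeta&1-c\zeta&[1,\,1/\dc]&[-\zeta,\,-\dc]
\end{array}
\]
In both cases $\dr,\dc>0$. The assumptions on the row and column sums show that the right-hand side of \eqref{eq:g} maps the product of these intervals into itself. For example, in case (2) we have $\dc-\sum_{j\ne i}W_{jt}g_{tj}\in[\dc,1]$ and $\sum_{s\ne t}W_{is}g_{is}-\dr\in[1/\zeta,1/\dc]$. Brouwer's theorem gives a solution, which does not depend on the signs. Put
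\[
\Delta_y=d_y-\sum_zW_{yz}g_{yz}\,,\qquad\kappa_{xy}=W_{xy}g_{xy}g_{yx}\,.
\]
The same estimates show that $1/\Delta_y$ lies in the interval prescribed for $g_{xy}$. By \eqref{eq:g},
\begin{equation}\label{eq:rev}
\Delta_yg_{xy}=\Delta_xg_{yx}=1-\kappa_{xy}>0\,.
\end{equation}
For fixed $y$ the $g_{yz}$ have a common sign, and hence
\begin{equation}\label{eq:contr}
|g_{xy}|\sum_{z\ne x}W_{yz}|g_{yz}|=|d_yg_{xy}-1|\,.
\end{equation}
For a column $y$ this is at most $c\zeta$. For a row it is at most $\zeta$ in case (1) and $\rho\zeta$ in case (2). Denote the product of the column bound and the row bound by $\vartheta^4$. Then $\vartheta<1$.

Let $q_{xy}=\sqrt{W_{xy}}\,|g_{xy}|/\vartheta$. For a path $\pi=(x_0,\ldots,x_\ell)$, let $q(\pi)$ be the product of $q$ over its steps, and let $\bar\pi$ be the reversed path. Paths may repeat vertices. They are {\em non-backtracking} if $x_{j+1}\ne x_{j-1}$ for all $j$. We have
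\begin{equation}\label{eq:q}
\sum_\pi q(\pi)^2\le C\,,\qquad q(\bar\pi)\le Cq(\pi)\,,\qquad q_{xy}^2\le CW_{xy}\,,
\end{equation}
where the sum is over the non-backtracking paths with any given initial vertex and length. For the first bound, estimate one factor $|g_{x_{\ell-1}x_\ell}|$ by a constant and sum over $x_\ell,x_{\ell-1},\ldots$ in turn, using \eqref{eq:contr}. The second bound holds because the ratio telescopes by \eqref{eq:rev}.

\smallskip
{\em Step 2: Counting paths.} Put $b_{xy}=\xi_{xy}\sqrt{W_{xy}}\,g_{xy}$, where $\xi_{xy}=\xi_{yx}$. Define an operator on functions of directed edges by
\[
(\B\varphi)_{xy}=\sum_{z\ne x}b_{yz}\varphi_{yz}\,.
\]
We claim that its spectral radius $\varrho(\B)$ is smaller than one w.o.p. Let $k=\lceil\log^2n\rceil$. Bounding $\varrho(\B)^k$ by the Frobenius norm of $\B^k$, we get
\[
\E[\varrho(\B)^{2k}]\le n\,\vartheta^{2k}\sum_{(\pi,\pi')}q(\pi)q(\pi')\,.
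\]
Here $\pi,\pi'$ are non-backtracking paths of length $k$ with the same initial vertex $x_0$ and the same final vertex $x_k$, which together traverse each edge an even number of times. By Markov's inequality it suffices to show that the sum is at most $e^{o(k)}$.

Let $\Gamma$ be the graph formed by $\pi$ and $\pi'$. It is connected and has at most $k$ edges, and only $x_0$ and $x_k$ can have degree one. Call $x_0$, $x_k$ and the vertices of degree at least three {\em nodes}. They cut $\Gamma$ into $\tau\ge1$ {\em segments}, some of which may be loops. Both paths consist of complete traversals of segments, and every segment is traversed at least twice. Counting degrees at the nodes gives $\tau\le3(|E(\Gamma)|-|V(\Gamma)|)+4$.

Choose a maximal family of edge-disjoint short bicycles in $\Gamma$, and let $j$ be its size. Each of them is a union of segments. After removal of their edges, Lemma~\ref{lem:graph}(2) applies. Therefore
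\begin{equation}\label{eq:tau}
\tau\le C\Big(jr+\frac{k\log k}r\Big)\,.
\end{equation}

Call an edge {\em light} if $W_e\le n^{-1/(2r)}$, and a segment light if it contains a light edge. By \eqref{S}, every short bicycle contains a light edge. Run through $\pi$ and then $\pi'$, and mark the first two traversals of every segment. Mark also all further traversals of light segments, and let $s$ be their number. What is unmarked consists of at most $2\tau+s+2$ non-backtracking paths without light edges.

By \eqref{eq:q}, every non-backtracking path has $q\le C$. If it contains a light edge, then $q\le Cn^{-1/(4r)}$, as one sees by cutting it at that edge. For a segment $P$, let $w(P)$ be the larger value of $q^2$ for its two orientations. Then
\[
q(\pi)q(\pi')\le C^{\tau+s}\,n^{-s/(4r)}\prod_Pw(P)\,.
\]

Given $\Gamma,x_0,x_k$ and $s$, there are at most $k^{C(\tau+s+k/r)}$ pairs $(\pi,\pi')$. Indeed, a marked traversal is specified by its starting time and its first directed edge. The unmarked part can then be cut into at most $C(\tau+s+k/r)$ pieces of length at most $(r-2)/4$. By Lemma~\ref{lem:graph}(1), each piece is specified by its final vertex and one of three choices. Since $k^Cn^{-1/(4r)}\to0$, we can sum over $s$. The pairs with given $(\Gamma,x_0,x_k)$ thus contribute at most
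\begin{equation}\label{eq:given}
k^{C(\tau+k/r)}\prod_Pw(P)\,.
\end{equation}

It remains to sum $\prod_Pw(P)$ over all $(\Gamma,x_0,x_k)$ with given $j$ and $\tau$. There are at most $2n$ choices of $x_0$. By \eqref{S} and \eqref{eq:q}, the sum over the $j$ bicycles is at most $(C^rn^{-1/2})^j$. As $\Gamma$ is connected, the other segments can be added one at a time, each starting at a vertex which is already present. For each there are at most $k(k+1)$ choices of initial vertex and length, and the remaining sum is at most $C$ by \eqref{eq:q}. Finally, there are at most $k+1$ choices of $x_k$. With \eqref{eq:tau} and \eqref{eq:given} we obtain
\[
\sum_{(\pi,\pi')}q(\pi)q(\pi')\le2n\,\exp\Big(\frac{Ck\log^2k}r\Big)\sum_{j\ge0}\big(k^{Cr}n^{-1/2}\big)^j=e^{o(k)}\,,
\]
because $k^{Cr}=n^{o(1)}$, $\log^2k=o(r)$ and $\log n=o(k)$.

\smallskip
{\em Step 3: Inertia.} Assume $\varrho(\B)<1$. For $s\in[0,1]$ define an operator on functions of vertices by
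\[
(\mathbf K_sf)_y=f_y+\sum_z\frac{s^2\kappa_{yz}f_y-s\,b_{yz}f_z}{1-s^2\kappa_{yz}}\,.
\]
The denominators are positive by \eqref{eq:rev}. Suppose that $\mathbf K_sf=0$, and put $\varphi_{xy}=(f_y-sb_{yx}f_x)/(1-s^2\kappa_{xy})$. Since $b_{xy}b_{yx}=\kappa_{xy}$, we have
\[
\varphi_{xy}+s\,b_{yx}\varphi_{yx}=f_y=s\sum_zb_{yz}\varphi_{yz}\,.
\]
Hence $\varphi=s\B\varphi$, so $\varphi=0$ and $f=0$. Thus $\mathbf M_s=\mathbf K_s\diag(\Delta)$ is invertible for all $s\in[0,1]$. By \eqref{eq:rev} it is symmetric, and
\[
\mathbf M_0=\diag(\Delta)\,,\qquad\mathbf M_1=\begin{pmatrix}\dr\mathbf I&-\Z\\-\Z'&\dc\mathbf I\end{pmatrix}.
\]
By continuity, $\mathbf M_1$ has as many negative eigenvalues as $\mathbf M_0$, namely none in case (1) and $p$ in case (2). Taking the Schur complement, we see that $\dr\dc\mathbf I-\Z\Z'$ is positive definite in case (1) and negative definite in case (2). As $\zeta$ tends to the upper end of its range, $\dr\dc$ tends to $(1+\sqrt c)^2$ and $(\sqrt\rho-\sqrt c)^2$, respectively. A suitable fixed $\zeta$ therefore proves the proposition.
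\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:5}

\subsection{Proof of Theorem~\ref{thm:main}(1)}
We first show that $\W=(Z_{it}^2)$ a.s.\ satisfies \eqref{S} for large $n$. By Lemma~\ref{lem:tail}(1), eventually $W_{it}\le\Lambda_n^2(1\wedge A_{it})$. Let $N$ be a power of two and $N\le n<2N$. Since $s_n\le s_N$, the sum in \eqref{S} is at most
\[
U_N=\Lambda_{2N}^{2r_{2N}}\sum_F\prod_{(i,t)\in F}\big(1\wedge s_NX_{it}^2\big)\,,
\]
where $F$ runs through the bicycles with at most $r_{2N}$ edges in the first $2N$ rows and columns. There are at most $(4N)^{\ell-1}\ell^{2\ell}$ bicycles with $\ell$ edges, and each of the corresponding products has mean $N^{-\ell}$. Hence $\E[U_N]\le N^{-1+o(1)}$. The probabilities $\P(U_N>(2N)^{-1/2})$ are therefore summable over the powers of two, and the Borel--Cantelli lemma gives \eqref{S}.

The matrix $\W$ is a function of the moduli $|X_{it}|$, so it is independent of the signs. Conditionally on $\W$, we apply Proposition~\ref{prop:sign}(1) with any $c>\gamma$. This gives the upper bound. The lower bound is trivial if $\gamma\ge1/2$. Otherwise take $c\in(\gamma,1/2)$. Every entry of $\W$ is at most $p/n\le c$, so Proposition~\ref{prop:sign}(2) applies with $\rho=1-c$. Now let $c\downarrow\gamma$ and $\vep\downarrow0$. \qed

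\begin{proof}[Proof of Proposition~\ref{prop:R}]
The rows of $(Y_{it}^2)$ are independent, and each is exchangeable with sum one. Hence $\E[\prod_{e\in F}Y_e^2]\le(n-\ell)^{-\ell}$ for any set $F$ of $\ell$ edges. By the count above, $(Y_{it}^2)$ satisfies \eqref{S} with probability tending to one. Replace the columns of $\Y$ of squared length greater than $c$ by zero. Proposition~\ref{prop:sign}(1) applies to the new matrix. The rank of the change in $\Y\Y'$ is at most the number of these columns, and the claim follows by interlacing.
\end{proof}

\subsection{Finding weighted trees in $\W$}
For the rest of this section, $X$ is regularly varying with index $\alpha\in(0,2]$. Consider a finite tree $\cT$ whose vertices are alternately of row and column type, with edge weights $w_e>0$. Call $\cT$ {\em admissible} if the weights sum to $\gamma$ at each column vertex and to $1-m_x\le1$ at each row vertex $x$, where $m_x>0$ for at least one $x$. The row vertices with $m_x>0$ are called {\em open}.

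\begin{proposition}\label{prop:tree}
Let $\cT$ be admissible and $\vep>0$. W.o.p.\ there is a type-preserving injection of the vertices of $\cT$ into the rows and columns under which $|W_e-w_e|\le\vep$ for every edge $e$ of $\cT$.
\end{proposition}

\begin{proof}
The idea is to look for a copy of $\cT$ formed by very large entries, attached to the rest of the matrix at its open vertices. Let $\eta\in(0,1)$ be small and $d$ a large integer, both fixed, and put $L=\Lambda^4$. We shall find a copy of $\cT$ and, for every open vertex $x$, a set $T_x$ of $d$ further columns, such that the following holds.
\begin{enumerate}
\item[(a)] $A_e/(L^2w_e)\in(1,1+\eta]$ for the edges of $\cT$, and $dA_{xt}/(Lm_x)\in(1,1+\eta]$ for $t\in T_x$.
\item[(b)] The sum of all other entries $A_{it}$ in the rows and columns of $\cT$ is at most $\sqrt L$.
\item[(c)] There is a number $\bar v\in[c_0,M]$ with $|d^{-1}\sum_{t\in T_x}v_t-\bar v|\le\eta$ for all open $x$.
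\end{enumerate}
Here $c_0>0$ and $M$ are constants, and $c_0$ does not depend on $\eta$ or $d$.

\smallskip
{\em Step 1: These properties suffice.} Put $c_x=1$ at row vertices, and $c_x=\gamma$, $m_x=0$ at column vertices. Consider the convex function
\[
\Psi(f)=\sum_{e=\{x,z\}}w_ee^{f_x+f_z}+\sum_xm_xe^{f_x}-\sum_xc_xf_x
\]
of a real vector $f$ indexed by the vertices of $\cT$. Its gradient vanishes at $0$. Its Hessian is positive definite, because $\cT$ is connected and has an open vertex. Thus $\Psi>\Psi(0)$ on any given sphere around $0$. This inequality persists if $w,m,c$ are replaced by sufficiently close nonnegative coefficients $\tilde w,\tilde m,\tilde c$. The perturbed function is convex, so all its critical points lie inside the sphere.

On the copy of $\cT$ define
\[
e^{f_i}=L\bar vu_i\,,\quad e^{f_t}=\frac{Lv_t}{\bar v}\,,\quad\tilde w_e=\frac{A_e}{L^2}\,,\quad\tilde m_i=\frac1{L\bar v}\sideset{}{'}\sum_tA_{it}v_t\,,\quad\tilde m_t=\frac{\bar v}L\sideset{}{'}\sum_iA_{it}u_i\,,
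\]
where the primed sums omit the edges of $\cT$. Let $\tilde c_i=1$ and $\tilde c_t=p/n$. Equation \eqref{eq:Z} says precisely that $f$ is a critical point of the perturbed function. By (b) and Lemma~\ref{lem:tail}(1), the entries not listed in (a) contribute $O(\Lambda/\sqrt L)=o(1)$ to $\tilde m$. By (a) and (c), all coefficients are then within $C\eta+o(1)$ of the unperturbed ones, with $C$ independent of $\eta$. Since $W_{xz}=\tilde w_{xz}e^{f_x+f_z}$ on the edges of $\cT$, the assertion follows for small $\eta$.

\smallskip
{\em Step 2: Many copies with} (a) {\em and} (b). Condition (a) prescribes finitely many target intervals for entries. Let $\pi_n$ be the probability that $A$ lies in one given interval. By \eqref{eq:Phi}, $n\pi_n\to0$. Regular variation gives $\P(X^2>x)=x^{-\alpha/2+o(1)}$ and $s_n=n^{-2/\alpha+o(1)}$. It also shows that $\P(x<X^2\le(1+\eta)x)$ is of the same order as $\P(X^2>x)$. As $L$ is a power of $\log n$, it follows that $n\pi_n=n^{-o(1)}$.

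We take the rows of $\cT$ from the upper half $i\le p/2$, its columns from the left half $t\le n/2$, and the sets $T_x$ from the right half $t>n/2$. Root $\cT$ at a row vertex. A {\em trial} assigns the first unused row to the root and then treats the edges of $\cT$ outwards from the root. To find a child of a vertex $x$, examine one by one previously unexamined entries which join $x$ to unused vertices of the relevant half. Ask only whether the entry lies in the target interval. At the first positive answer the child is found and becomes used. The trial fails after $\lfloor\gamma n/(4|\cT|)\rfloor$ negative answers for one edge. Once all of $\cT$ has been found, ask for each open row $x$ whether it has exactly $d$ entries in its target interval in the right half. If all answers are positive, the trial succeeds, and the positions of these entries are the sets $T_x$.

In $\lfloor\sqrt n\rfloor$ trials only $O(\sqrt n)$ vertices are used, and no entry is examined twice. Given the past, each trial succeeds with probability at least $n^{-o(1)}$. W.o.p.\ we therefore obtain $J=\lceil n^{1/4}\rceil$ disjoint copies of $\cT$ with (a), and we stop when this happens. Let $\mathcal F$ be the record of all answers.

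Given $\mathcal F$ and the sets $T_x$, the $O(Jn)$ entries which occur in (b) for some copy are independent. Each has the law of $A$, possibly conditioned to avoid an interval of probability $o(1)$. By \eqref{eq:Phi}, the sum of $1\wedge(A_{it}/\sqrt L)$ over these entries has conditional mean $o(J)$. It is thus at most $J/10$ w.o.p. A copy which violates (b) contributes at least one to this sum, and an entry belongs to at most two copies. Hence at most $J/5$ copies violate (b).

\smallskip
{\em Step 3: Property} (c). Let $H$ be the number of open vertices of $\cT$, and put
\[
M=\frac{20C_0H}\eta\,,\qquad\eta'=\frac\eta{14M}\,,\qquad\theta=\frac{\eta'}4\wedge\frac\gamma{10}\,.
\]
None of these numbers depends on $d$. Let $\bar v$ be the average of $v_t\wedge M$ over the right half. By Lemma~\ref{lem:core}, w.o.p.\ $\bar v\ge c_0:=1/(2K(\gamma/10))$.

Consider the minor obtained by deleting the $HJ$ open rows of the copies, with factors $v_t^0$ and core $\cC$ for the parameter $\theta$. Given $\mathcal F$ and this minor, the $T_x$ are independent uniform $d$-subsets of the right half. Call a copy {\em typical} if its sets $T_x$ are disjoint from each other and from those of the earlier copies, and if for each of them
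\begin{itemize}
\item at most $\eta'd$ elements lie outside $\cC$;
\item the empirical distribution function of $(v_t^0)_{t\in T_x}$ is uniformly within $\eta'$ of that of $(v_t^0)_{t>n/2}$.
\end{itemize}
At most a fraction $\eta'/2$ of the right half lies outside $\cC$. We use the law of large numbers and the Dvoretzky--Kiefer--Wolfowitz inequality, noting that sampling with and without replacement differ by $O(d^2/n)$ in total variation. For large $d$, a copy is then typical with conditional probability at least $0.99$, whatever the earlier copies are. So w.o.p.\ at most $J/10$ copies are not typical.

The union $T$ of all the $T_x$ is a function of the upper half of the rows. Lemma~\ref{lem:tail}(2) with $N=dHJ$ gives w.o.p.
\[
\sum_{t\in T}(v_t-M)_+\le C_0dHJ/M=\eta dJ/20\,.
\]
We discard the typical copies which contribute more than $\eta d/2$ to this sum. There are at most $J/10$ of them.

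By Lemma~\ref{lem:stab}, the set $\mathcal D=\{t\in\cC:|h_t-\bar h|\ge\eta'\}$ has at most $C(\theta)HJ/\eta'^2$ elements. For large $d$ this is at most $\eta'dJ/10$. We discard the typical copies whose sets $T_x$ contain more than $\eta'd$ elements of $\mathcal D$. Again there are at most $J/10$.

At least $J/2$ typical copies with (b) remain. Take one, and let $x$ be one of its open vertices. Put $G(v)=(e^{-\bar h}v)\wedge M$. For $t\in\cC\setminus\mathcal D$ we have $|v_t\wedge M-G(v^0_t)|\le\eta'M$. The averages of $v_t\wedge M$ and of $G(v_t^0)$ therefore differ by at most $3\eta'M$, both over $T_x$ and over the right half. Whatever the value of $\bar h$, the function $G$ is monotone with values in $[0,M]$. Hence the averages of $G(v_t^0)$ over $T_x$ and over the right half differ by at most $\eta'M$. Altogether,
\[
\Big|\frac1d\sum_{t\in T_x}v_t-\bar v\Big|\le\frac\eta2+7\eta'M=\eta\,.\qedhere
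\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}
In view of part (1), it suffices to show that for each $\lambda$ in a countable dense subset of $[a_\gamma,b_\gamma]$, the distance from $\lambda$ to the spectrum of $\Q$ tends to zero a.s. We first assume $\gamma<1$.

For $\sigma\in[0,1]$ let $\mathcal J_\sigma$ be the Jacobi operator on $\ell^2(\mathbb Z)$ with zero diagonal and nonnegative off-diagonal entries whose squares, read from the origin, are
\[
1-\sigma,\ \gamma,\ 1,\ \gamma,\ 1,\ldots\quad\text{to the right}\,,\qquad\quad\sigma,\ \gamma,\ 1-\gamma,\ \gamma,\ 1-\gamma,\ldots\quad\text{to the left}\,.
\]
Let $\mathcal Q_\sigma$ be the restriction of $\mathcal J_\sigma^2$ to the even sites. We claim that for $0<\sigma<1$ every point $\lambda$ of the spectrum of $\mathcal Q_\sigma$ is a.s.\ approached by eigenvalues of $\Q$.

Build a tree of depth $2R$ as follows. The root is a row vertex with $2D$ children. Of these, $D$ are attached with weight $(1-\sigma)/D$ and start the right branch, and $D$ are attached with weight $\sigma/D$ and start the left branch. In the right branch every vertex has $D$ children. In the left branch a row vertex has $D$ children and a column vertex has one child. Every vertex of depth $1,\ldots,2R-1$ subtracts the weight of the edge to its parent from its prescribed sum, $1$ or $\gamma$, and divides the rest equally among its children. For large $D$ this tree is admissible, and its open vertices are those of depth $2R$.

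Give the edges arbitrary signs, and let $\mathcal A$ be the symmetric matrix with entries $\pm\sqrt{w_e}$. For each level of each branch take the normalized indicator, multiplied at every vertex by the product of the signs on the path from the root. These vectors and the indicator of the root span an invariant subspace of $\mathcal A$. On it, $\mathcal A$ acts as a Jacobi matrix whose squared entries are the total weights from a vertex to its children in the branch. As $D\to\infty$, this matrix converges to the restriction of $\mathcal J_\sigma$ to $[-2R,2R]$.

Given $\delta>0$, choose a finitely supported approximate eigenvector of $\mathcal Q_\sigma$ for $\lambda$, and then take $R$ and $D$ large. For any signs we obtain a unit vector $f$, supported on row vertices which are not open, with $\|(\mathcal A^2-\lambda)f\|\le\delta$. Embed the tree by Proposition~\ref{prop:tree} and use the signs of $\Z$. At a vertex which is not open, the mass of $\W$ outside the tree is $O(\vep)+o(1)$ by \eqref{eq:Z}. Put $\mathcal Z=\left(\begin{smallmatrix}0&\Z\\ \Z'&0\end{smallmatrix}\right)$. For small $\vep$ and large $n$, both $\|(\mathcal Z-\mathcal A)f\|$ and $\|(\mathcal Z-\mathcal A)\mathcal Af\|$ are at most $\delta$. By part (1), eventually $\|\mathcal Z\|\le3$. Hence $\|(\Q-\lambda)f\|\le5\delta$, which proves the claim.

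It remains to examine the spectra of the $\mathcal Q_\sigma$. Far to the right, $\mathcal Q_\sigma$ is tridiagonal with diagonal $1+\gamma$ and off-diagonal $\sqrt\gamma$. Far to the left, it has diagonal $1$ and off-diagonal $\sqrt{\gamma(1-\gamma)}$. Its spectrum therefore contains
\[
I_1=\big[(1-\sqrt\gamma)^2,(1+\sqrt\gamma)^2\big]\quad\text{and}\quad I_2=\big[1-2\sqrt{\gamma(1-\gamma)},\,1+2\sqrt{\gamma(1-\gamma)}\big]\,.
\]
Both intervals contain $1$. If $\gamma\le1/2$, they cover $[a_\gamma,b_\gamma]$.

Let $1/2<\gamma<1$. The operator $\mathcal Q_0$ is a direct sum of a left and a right part. The left part is a Toeplitz matrix with spectrum $I_2$. The right part has the quadratic form $\sum_{j\ge0}(f_{2j}+\sqrt\gamma f_{2j+2})^2\ge(1-\sqrt\gamma)^2\|f\|^2$. So the bottom of the spectrum of $\mathcal Q_0$ is $\min(I_1\cup I_2)$. On the other hand, $\mathcal Q_1$ has the square summable null vector which vanishes to the right of the origin and is given by
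\[
f_0=\sqrt\gamma\,,\qquad f_{-2j}=(-1)^j\Big(\frac{1-\gamma}\gamma\Big)^{(j-1)/2}\,,\quad j\ge1\,.
\]
The bottom of the spectrum is continuous in $\sigma$. It thus takes every value between $0$ and $\min(I_1\cup I_2)$, and the remaining part of $[0,b_\gamma]$ is covered.

If $\gamma=1$, we take $\sigma=0$ and omit the left branch. The same argument covers $I_1=[0,4]$. \qed

\section{Proof of Theorem~\ref{thm:lsd}}\label{sec:6}
Let $\E'$ denote expectation over the signs, given $\W$. Changing the signs in one row changes $F_\Q$ by at most $2/p$. By the bounded differences inequality, a.s.\ $F_\Q(x)-\E'[F_\Q(x)]\to0$ for all rational $x$. It is therefore enough to study $\E'[F_\Q]$.

Its $k$-th moment $p^{-1}\E'[\operatorname{tr}\Q^k]$ is a sum over the closed paths of length $2k$ which traverse each edge an even number of times. We sort these paths into isomorphism classes and halve the multiplicities of the edges. The moment then becomes a finite sum of terms
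\[
\Sigma(\mathcal H)=\frac1p\sum\ \prod_{e\in\mathcal H}W_e\,,
\]
where $\mathcal H$ is a connected bipartite multigraph with $k$ edges and the sum is over its injective embeddings. For any set $E$ of entries,
\begin{equation}\label{eq:edge}
\text{the embeddings which map a given edge into $E$ contribute at most }\ \frac1p\sum_{e\in E}W_e\,.
\end{equation}
To see this, keep a spanning tree containing the given edge, bound the other factors by one, and sum from the leaves. In particular, $\Sigma(\mathcal H)\le1$, so every moment is bounded in $n$. For $k=2$ we have
\begin{equation}\label{eq:second}
\frac1p\,\E'[\operatorname{tr}\Q^2]=1+\frac pn-\omega_n\,,\qquad\omega_n=\frac1p\sum_{i,t}W_{it}^2\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lsd}(1)}
Assume $\mathcal R(x)\to0$. Then $n\P(A>\delta)\to0$ for every $\delta>0$, so a.s.\ only $o(n)$ entries $A_{it}$ exceed $\delta$. Using the core of the full matrix, we get $p\,\omega_n\le\theta n+K^2\delta p+o(n)$. Letting first $\delta$ and then $\theta$ tend to zero, we obtain $\omega_n\to0$ a.s.

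If $\mathcal H$ is not a simple tree, it has an edge $e$ whose removal leaves it connected. We distinguish the cases $W_e\le\delta$ and $W_e>\delta$. Then \eqref{eq:edge} gives $\Sigma(\mathcal H)\le\delta+\omega_n/\delta$, so $\Sigma(\mathcal H)\to0$. If $\mathcal H$ is a tree with $j$ row vertices, the normalized sum over all type-preserving maps, injective or not, equals $(p/n)^{j-1}$ by \eqref{eq:Z}. The non-injective maps give terms of the kind just treated. Hence $\Sigma(\mathcal H)\to\gamma^{j-1}$. By \cite[Lemma~3.4]{BS}, the number of classes of paths which lead to such a tree is $\frac1j\binom k{j-1}\binom{k-1}{j-1}$. The moments thus converge to \eqref{eq:mp}, and these determine the \MP law.

Conversely, assume $\limsup\mathcal R(x)>0$. Then $\P(sX^2>1)/\phi(s)$ stays bounded away from zero along a sequence $s\to0$. Choosing $n$ with $s_{n+1}<s\le s_n$, we find $\delta>0$ and a subsequence along which $n\P(A>1)\ge\delta$. Go through the rows $i\le p/2$ and select, whenever possible, an entry $A_{it}>1$ in a column not selected before. Each attempt succeeds with probability at least $1-e^{-\delta/2}$. For some $\delta'>0$ we thus obtain w.o.p.\ at least $\delta'n$ such entries in distinct rows and columns. Take $\theta\le\delta'/2$. Then at least $\delta'n/2$ of them join two core vertices and satisfy $W_{it}\ge K^{-2}$. So $\liminf\omega_n>0$ a.s.\ along the subsequence. By \eqref{eq:second}, every weak limit along it has second moment smaller than $1+\gamma$. \qed

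\subsection{Proof of Theorem~\ref{thm:lsd}(2)}
By Karamata's theorem, for $x>0$,
\[
n\,\P(A>x)\to(1-\alpha/2)\,x^{-\alpha/2}\,,\qquad n\,\E[A\1_{\{A\le x\}}]\to(\alpha/2)\,x^{1-\alpha/2}\,.
\]
The preceding argument now applies to the whole sequence and gives the assertion on the second moment. It remains to prove convergence.

For every $\delta>0$, the edges with $A_{it}>\delta$ form a bipartite Erd\H os--R\'enyi graph with convergent mean degrees and iid weights of convergent law. Seen from a uniformly chosen vertex, it converges locally a.s.\ to the corresponding Poisson Galton--Watson tree. In this sense $(A_{it})$ converges to a bipartite Poisson weighted infinite tree; see \cite{AS}. In this tree, the weights from a row vertex to its children form a Poisson process with mean measure $(1-\alpha/2)x^{-\alpha/2}$ on $(x,\infty)$. For a column vertex the mean measure is multiplied by $\gamma$.

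Lemma~\ref{lem:core} shows that a.s.\ the empirical laws of $\log u_i$ and $\log v_t$ are tight. It also gives $\sum W_{it}\1_{\{A_{it}\le\delta\}}\le\theta n+K^2\sum A_{it}\1_{\{A_{it}\le\delta\}}$. With \eqref{eq:ch} we conclude that
\begin{equation}\label{eq:ui}
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \frac1n\sum_{i,t}W_{it}\1_{\{A_{it}\le\delta\}}=0\qquad\text{a.s.}
\end{equation}
Fix a realization with these properties, and mark each vertex with its scaling factor. Every subsequence has a further subsequence along which the marked graph converges locally to a random marking $(u,v)$ of the tree. By \eqref{eq:ui}, the limiting weights $W_{it}=u_iA_{it}v_t$ sum to $1$ at row vertices and to $\gamma$ at column vertices. Like every local limit of finite graphs, the marked tree is unimodular, that is, it satisfies the mass transport principle; see \cite{AL}.

We show that the law of the limiting weights does not depend on the subsequence or the realization. Let $(u,v)$ and $(u',v')$ be two such markings. The edge weights of the tree are a.s.\ distinct, so it has no nontrivial automorphisms. By unimodularity, the conditional law of each marking given the tree is unaffected by moving the root. If we sample the two markings independently given the tree, the doubly marked tree is therefore unimodular. Put $f_i=\arctan\log(u_i'/u_i)$ and $f_t=\arctan\log(v_t'/v_t)$. Let each vertex $x$ send the signed mass $(W'_{xy}-W_{xy})f_x$ to each neighbor $y$. These masses have bounded absolute sums, and the total sent by any vertex is zero. The mass transport principle at the root $o$ gives
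\[
\E\Big[\sum_y(W'_{oy}-W_{oy})(f_o+f_y)\Big]=0\,.
\]
Both factors in a summand have the sign of $\log(W'_{oy}/W_{oy})$, because $\arctan$ is odd and strictly increasing. Hence $W'=W$ at the root a.s., and by unimodularity on every edge.

Thus $\W$ has a unique local limit, which depends only on $\alpha$ and $\gamma$. The part of $\Sigma(\mathcal H)$ which uses only edges with $A_{it}>\delta$ is the average of a bounded local function that is continuous in the weights, so it converges. The other part is negligible as $\delta\downarrow0$, by \eqref{eq:edge} and \eqref{eq:ui}. All moments of $\E'[F_\Q]$ therefore converge to non-random limits. Every weak limit point has these moments, and by Theorem~\ref{thm:main}(1) it is supported in $[0,4]$. Hence there is only one limit point. \qed

\appendix
\section{}
The following facts on graphs are variants of those used in \cite{Bor,MOP}.

\begin{lemma}\label{lem:graph}
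Let $r\ge6$ and $r'=\lfloor(r-2)/4\rfloor$. Let $G=(V,E)$ be a finite simple graph which contains no bicycle with at most $r$ edges.
\begin{enumerate}
\item There are at most three non-backtracking paths of a given length $\ell\le r'$ from one given vertex to another.
\item If $|E|\le k$, then $|E|-|V|\le2\delta|V|$, where $\delta=(k+1)^{1/r'}-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgraph induced by a ball of radius at most $r'$ contains at most one cycle. Otherwise there are two edges outside a breadth-first spanning tree. Together with the tree paths from their endpoints to the center, they form a graph with at most $4r'+2$ edges which contains a bicycle.

(1) The paths lie in such a ball. At most one of them uses no edge of the cycle. Any other goes directly to the cycle, follows it in one of two directions, and then goes directly to the final vertex. Given its length, it is determined by the direction.

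(2) Fix a vertex, and let $e_\ell$ and $n_\ell$ be the numbers of edges and vertices in the ball of radius $\ell$ around it. Since $e_0=0$ and $e_{r'}\le k$, there is $\ell<r'$ with $1+e_{\ell+1}\le(1+\delta)(1+e_\ell)$. Delete the ball of radius $\ell$. As $n_\ell\ge1\vee e_\ell$, this removes $n_\ell$ vertices and at most $e_{\ell+1}\le(1+2\delta)n_\ell$ edges. Repeat the procedure in the remaining graph until no vertex is left.
\end{proof}

\end{document}
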